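\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{res}{Result}
\newtheorem{app}{Application}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sieving eigenvalues establishes a sharp relation between approximate unitary $t$-designs and the Haar measure of $\epsilon$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\delta$-approximate unitary $t$-design is known to be an $\epsilon$-net in $\PU(d)$ for $t\simeq d^{5/2}/\epsilon$ and $\delta\simeq(\epsilon/d^{1/2})^{d^2}$. We prove a stronger conclusion from weaker assumptions. For $t\ge Cd^2\log(d)/\epsilon$ and $\delta\le(c\epsilon)^{d^2-1}$, a design gives every diamond-norm ball of radius $\epsilon$ its Haar measure to within one per cent. More generally, we determine up to absolute constants the degree at which the two measures of a ball must agree to within a factor $e^{\pm\eta}$. It is $(d^2/\epsilon)(\log(ed^2/\eta)+1/\eta)$. Thus the factor $\log d$ is necessary for equidistribution, although the net property already follows for $t\ge Cd^2/\epsilon$. The proof constructs polynomial majorants and minorants of a ball by a multiscale sieve on eigenvalues.
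\end{abstract}

\section{Introduction}

Unitary $t$-designs and $\epsilon$-nets are two ways of saying that an ensemble of gates is well spread over the group $\PU(d)$ of unitary channels. A design reproduces the Haar averages of polynomials of degree $t$, which is what spectral gap estimates for random circuits provide. A net comes within $\epsilon$ of every channel, which is what compilation requires. Passing from one to the other is the key step in non-constructive Solovay--Kitaev theorems and in the study of circuit complexity at long times.

Oszmaniec, Sawicki and Horodecki \cite{OSH} proved that a $\delta$-approximate $t$-design is an $\epsilon$-net for $t\simeq d^{5/2}/\epsilon$ and $\delta\simeq(\epsilon^{3/2}/d)^{d^2}$, where $\simeq$ hides logarithms. They conjectured that $d^{5/2}$ can be replaced by $d^2$. S{\l}owik, Reardon-Smith and Sawicki \cite{SRS} used heat kernels to relax the second condition to $\delta\simeq(\epsilon/d^{1/2})^{d^2}$, with $t$ of order $d^{5/2}\epsilon^{-1}\log(d)\log(1/\epsilon)$. Brakerski and Yuen \cite{BY} used unitary tomography \cite{HKOT} to show that relative-error designs with $t$ of order $d^2/\epsilon$ cover most of the group, so that products of two elements form a net.

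The net property only says that no ball is empty. Applications often need to know how much weight a ball receives. For this purpose Ref.~\cite{OKHH} introduced approximate equidistribution, which places the weight of a ball of radius $\epsilon$ between the Haar measures of the balls of radii $(1\pm\Gamma)\epsilon$. That leaves a factor $e^{\Theta(\Gamma d^2)}$ undetermined. Erd\H{o}s--Tur\'an inequalities on groups and manifolds \cite{CGT,Ros,ElK} compare the measures of a single set, but they treat the space as fixed. They therefore do not describe balls of measure about $\epsilon^{d^2-1}$ as $d$ grows.

In this work we compare the two measures of the same ball with multiplicative error. We find the required degree up to absolute constants, simultaneously in $d$, $\epsilon$ and the error (Theorems~\ref{th:upper} and~\ref{th:lower}). The weakest case of the comparison already improves both parameters in the main theorem of Ref.~\cite{SRS}.

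Our method replaces approximations of the Dirac delta by one-sided approximations of the indicator of a ball. We multiply truncated inclusion--exclusion expansions over many scales, as in the Brun--Hooley sieve \cite{FH}. Squaring to obtain a majorant, and multiplying by a factor $1-\sum q$ to obtain a minorant, are devices of Selberg \cite{Sel}. The lower bounds use $L^1$ duality in the manner of Logan \cite{DL}, and tensor products of dual functionals, as in work on approximate degree \cite{She}.

\medskip\noindent\textbf{Outline of the proof.} Theorem~\ref{th:upper} is proved in four steps.
\begin{enumerate}
\item We write the volume of a ball as a Gram determinant and bound its growth when the weight leaks out of an arc.
\item We forbid eigenvalues in each of a geometric sequence of layers around the arc, truncating the expansion for each layer separately.
\item We turn the resulting polynomial into a majorant and a minorant of the ball.
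\item We bound their degrees and the dimensions of the representations they contain, and apply the design property.
\end{enumerate}

\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section~\ref{sec:ideas} fixes notation and explains the idea.
\item Section~\ref{sec:results} lists the main results and their applications.
\item Sections~\ref{sec:gram}, \ref{sec:sieve} and~\ref{sec:upper} carry out step 1, steps 2--3 and step 4.
\item Section~\ref{sec:lower} proves that the degree is optimal, and Section~\ref{sec:summary} concludes.
\item The appendices prove the technical lemmas.
\end{itemize}

\section{Main ideas}\label{sec:ideas}

Throughout, $d\ge2$. The letters $C,c$ denote positive absolute constants that may change from line to line. Numbered constants are fixed.

Let $\mu$ be the Haar measure on $\PU(d)$, and let $\mathcal H_t$ be the span of the entries of $U^{t,t}=U^{\otimes t}\otimes\bar U^{\otimes t}$. A probability measure $\nu$ is a \emph{$\delta$-approximate $t$-design} if
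\[
\delta(\nu,t):=\Big\|\int U^{t,t}\,d\nu-\int U^{t,t}\,d\mu\Big\|_\infty\le\delta ,
\]
and an \emph{exact} design if $\delta(\nu,t)=0$. The irreps in $U^{t,t}$ are those whose highest weights satisfy $\sum_i\lambda_i=0$ and $\|\lambda\|_1\le2t$ \cite{Ben}. Characters and symmetrised monomials are related by a matrix that is unitriangular in the dominance order. Hence the class functions in $\mathcal H_t$ are exactly the symmetric trigonometric polynomials in the eigenphases whose frequencies $k$ satisfy $\sum_ik_i=0$ and $\|k\|_1\le2t$.

Distances are measured in the diamond norm, and a \emph{ball} may be open or closed. The metric of Ref.~\cite{SRS} is at most the diamond distance, so a net in our sense is also a net in theirs. For $0<\epsilon<2$ put
\[
\ell=2\arcsin(\epsilon/2)\in(0,\pi),\qquad\text{so that}\qquad \epsilon\le\ell\le\pi\epsilon/2 .
\]
The closed ball $B$ of radius $\epsilon$ about the identity consists of the unitaries whose spectrum lies in a closed arc of length $\ell$ \cite{Acin,HKOT}. We write $B^\circ$ for the open ball and $\V=\V(\ell)=\mu(B)=\mu(B^\circ)$.

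Let $\T=\mathbb R/2\pi\mathbb Z$, with $dy$ normalised to total mass one, and let $I=[0,\ell]\subset\T$. Fixing one eigenphase at $y_d=0$, we regard a class function $f$ as a function of $y\in\T^{d-1}$. The Weyl integration formula reads
\[
\int f\,d\mu=\frac1{d!}\int f(y)|\Delta(y)|^2dy,\qquad \Delta(y)=\prod_{k<l\le d}(e^{iy_k}-e^{iy_l}).
\]
For a symmetric function $G$ on $\T^{d-1}$ and a unitary $U$ with eigenphases $x_1,\dots,x_d$, define
\begin{equation}\label{eq:sharp}
G^\sharp(U)=\sum_{k=1}^dG\big((x_l-x_k)_{l\ne k}\big),\qquad
\av G:=\int G^\sharp d\mu=\frac1{(d-1)!}\int G|\Delta|^2dy .
\end{equation}
If all frequencies of $G$ satisfy $\|k\|_1\le t$, then $G^\sharp\in\mathcal H_t$. Since $\ell<\pi$, the function $(\one_{I^{d-1}})^\sharp$ equals $\one_B$ when the spectrum is simple, and it is at least $\one_B$ everywhere. So it is enough to approximate the indicator of the cube $I^{d-1}$.

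The following picture motivates the proofs but is not used in them. In a typical element of $B$, about $m=d\sqrt a$ eigenvalues lie within $a\ell$ of an end of the arc. Moving the ends outwards by $a\ell$ multiplies the volume by $e^{\Theta(m^2)}$. A good approximation must therefore damp about $m$ eigenvalues by a factor $e^{-m}$ each. This costs degree $m/(a\ell)$ per eigenvalue, hence $m^2/(a\ell)=d^2/\ell$ in total, for every $a$. Accuracy $e^{\pm\eta}$ involves the scales $a=1,1/4,\dots,\eta/d^2$, and their costs add up.

\section{Main results and applications}\label{sec:results}

For $0<\eta\le d^2$ define
\[
t_*(d,\epsilon,\eta)=\frac{d^2}{\epsilon}\Big(\log\frac{ed^2}{\eta}+\frac1\eta\Big).
\]

\begin{res}
For $t\ge Ct_*(d,\epsilon,\eta)$ and small enough $\delta$, a $\delta$-approximate $t$-design gives every ball of radius $\epsilon$ its Haar measure up to a factor $e^{\pm\eta}$. When $\eta$ is bounded below by a constant, $\delta\le(c\epsilon)^{d^2-1}$ suffices (Theorem~\ref{th:upper}).
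\end{res}

\begin{res}
For $\eta\le cd^2$ and $t\le ct_*(d,\epsilon,\eta)$ this fails even for exact designs (Theorem~\ref{th:lower}). In particular, equidistribution up to a constant factor sets in at $t=\Theta(d^2\log(d)/\epsilon)$.
\end{res}

\begin{res}
Taking $\eta=d^2$ shows that the support of a $\delta$-approximate $t$-design is an $\epsilon$-net for $t\ge Cd^2/\epsilon$ and $\delta\le(c\epsilon)^{d^2-1}$. This is the scaling in $d$ conjectured in Ref.~\cite{OSH}.
\end{res}

The condition $\delta\le(c\epsilon)^{d^2-1}$ is optimal up to the value of $c$. Indeed, let $\epsilon\le1/2$ and let $\nu$ be $\mu$ conditioned on the complement of $B$. Then $\nu(B)=0$, while Lemma~\ref{lem:vol} gives $\delta(\nu,t)\le\V/(1-\V)\le(2\epsilon)^{d^2-1}$ for every $t$.

\begin{app}[Counting approximating circuits]
Let $\nu$ be uniform on a finite gate set, not necessarily closed under inverses. Let $0<\eta\le1$ and $t=\lceil Ct_*(d,\epsilon,\eta)\rceil$, and suppose $\delta(\nu,t)<1$. Since $\delta(\nu^{*k},t)\le\delta(\nu,t)^k$, Theorem~\ref{th:upper} applies to $\nu^{*k}$ once
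\[
k\ge\frac{(d^2-1)\log(1/(c\eta\epsilon))+\log(1/\eta)}{\log(1/\delta(\nu,t))}.
\]
For every target, the fraction of words of length $k$ within distance $\epsilon$ of it then lies between $e^{-\eta}\V$ and $e^\eta\V$. This is a counting form of the Solovay--Kitaev like theorems of Refs.~\cite{OSH,SRS}.
\end{app}

\begin{app}[Approximate equidistribution]
Let $d^{-2}\le\Gamma\le1/2$ and $(1+\Gamma)\epsilon<2$. Take $\eta=\Gamma d^2/8$, and use Lemma~\ref{lem:vol} and the convexity of $\ell$ in $\epsilon$. The weight of every $\epsilon$-ball then lies between the Haar measures of the balls of radii $(1\pm\Gamma)\epsilon$, provided that
\[
t\ge C(d^2/\epsilon)\log(e/\Gamma),\qquad\delta\le(c\epsilon)^{d^2-1}.
\]
The saturation and recurrence theorems of Ref.~\cite{OKHH} rest on this property. There it is derived from a spectral gap with $\delta\lesssim(\Gamma\epsilon)^{d^2}$. Here $\delta$ does not depend on $\Gamma$, and $t$ depends on it only logarithmically.
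\end{app}

\section{Balls and Gram determinants}\label{sec:gram}

Let $\mathcal P$ be the space of polynomials $p(z)$ of degree less than $d$ with $p(1)=0$, viewed as functions of $y$ through $z=e^{iy}$. For a bounded weight $w\ge0$ on $\T$ put $Z(w)=\av{\prod_{l<d}w(y_l)}$. By Andr\'eief's identity, $Z(w)$ is the Gram determinant of $(z-1)^j$, $1\le j<d$, in $L^2(w)$. In particular $Z(\one_I)=\V$.

Let $K_w(y)=\sup\{|p(e^{iy})|^2:p\in\mathcal P,\ \int|p|^2w=1\}$, which decreases as $w$ increases, and write $K_I=K_{\one_I}$. We use the standard identities for orthogonal polynomial ensembles \cite{Deift}:
\begin{gather}
\Big\langle\prod_lw(y_l)\sum_lq(y_l)\Big\rangle=Z(w)\int K_w\,q\,w,\qquad\int K_w\,w=d-1,\label{eq:onept}\\
Z(\one_I+v)=\V\det(1+A_v),\qquad\operatorname{tr}A_v=\int K_I\,v .\label{eq:det}
\end{gather}
Here $v\ge0$, and $A_v$ is the operator of the form $p\mapsto\int|p|^2v$ on $\mathcal P\subset L^2(I)$.

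\begin{lem}\label{lem:vol}
For $0<\ell<\pi$ we have $\V(\ell)\le\ell^{d^2-1}$ and $d^2/4\le\ell\V'(\ell)/\V(\ell)\le d^2-1$.
\end{lem}
\begin{proof}
The first bound is Hadamard's inequality, since $|z-1|\le\ell$ on $I$. For the second, substitute $y=\ell v$ with $v\in[0,1]^{d-1}$ and $v_d=0$. The derivative of the logarithm of the integrand with respect to $\log\ell$ is
\[
d-1+2\sum_{k<l}\varphi_{kl}\cot\varphi_{kl},\qquad\varphi_{kl}=\ell|v_k-v_l|/2<\pi/2 .
\]
Each $\varphi_{kl}\cot\varphi_{kl}$ lies in $[0,1]$. It is at least $\pi/4$ for the pairs that lie in the same half of $[0,1]$, and there are at least $d^2/4-d/2$ such pairs.
\end{proof}

\begin{lem}\label{lem:growth}
There is a constant $C_1$ with the following property. Let $p$ have degree less than $d$, and let $y\in\mathbb C$ satisfy $|\operatorname{Im}y|\le2\pi$ and $\operatorname{dist}(y,I)\le s\ell$. Then
\[
|p(e^{iy})|^2\le Cd^2\ell^{-1}(1+\sqrt s)^{C_1d}\int_I|p|^2 .
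\]
\end{lem}

This combines the classical Bernstein--Walsh and Nikolskii inequalities for an arc. For $y\in\T$ and $a>0$ we now set
\begin{gather*}
s=\operatorname{dist}(y,I)/\ell,\qquad u=\operatorname{dist}(y,\T\setminus I)/\ell,\\
\theta_a=(1+u/a)^{-2},\qquad\Omega_a=(1+s/a)^{-2}(1+\sqrt s)^{-2C_1d}.
\end{gather*}
Note that $\theta_a=1$ outside $I$. The next lemma is the key estimate: an exponentially large weight in a thin layer costs no more than lengthening the arc.

\begin{lem}\label{lem:gram}
Let $0<a\le1$, $\rho=d^2a$ and $M\ge1$. Suppose that $w\le1+M\theta_a$ on $I$ and $w\le e^{M(1+\sqrt\rho)}\Omega_a$ outside $I$. Then $Z(w)\le e^{C_M\rho}\V$, where $C_M$ depends only on $M$.
\end{lem}

Both lemmas are proved in Appendix~\ref{app:gram}.

\section{Sieve polynomials}\label{sec:sieve}

The sieve is built from the following functions of one variable, which are constructed in Appendix~\ref{app:notch}.

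\begin{lem}\label{lem:notch}
Let $0<a\le\pi/\ell$ and let $L\ge2$ be an integer. There are real trigonometric polynomials $\kappa_{a,L}$ and $b_{a,L}$ of degree at most $CL/(a\ell)$, and $\beta_a$ of degree at most $C/(a\ell)$, with these properties.
\begin{enumerate}
\item[(i)] $\kappa_{a,L}$ is a probability density. For $x\ge1/4$, its mass outside $[-xa\ell,xa\ell]$ is at most $e^{-L}(1+x)^{-3}$.
\item[(ii)] $\theta_a\le\beta_a\le C\theta_a$ on $\T$.
\item[(iii)] $0\le b_{a,L}\le Ce^{-L}\theta_a$ on $I$, and $|b_{a,L}|\le Ce^{-L}+\one_{\{a/4<s<6a\}}$ on $\T$.
\item[(iv)] $|1+b_{a,L}|\le Ce^{-L}$ where $a\le s\le4a$.
\end{enumerate}
\end{lem}

Fix $0<\rho_0\le d^2$. Let $A\ge\max(3,4C_1)$ be a large absolute constant, and let $A'$ be a large integer chosen after $A$. Put
\[
\rho_j=4^j\rho_0,\quad a_j=\rho_j/d^2,\quad m_j=d\log(1+\sqrt{a_j}),\quad L_j=\lceil A(m_j+j+1)\rceil,\quad N_j=A'L_j ,
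\]
where $j\ge0$ runs over the indices with $a_j\ell\le\pi$. Write $b_j=b_{a_j,L_j}$, and let $e_n$ be the $n$th elementary symmetric polynomial. Define
\[
P_j=\prod_{l<d}\big(1+b_j(y_l)\big),\qquad R_j=\sum_{n=0}^{N_j}e_n\big(b_j(y_1),\dots,b_j(y_{d-1})\big),\qquad P=\prod_jP_j,\qquad g=\prod_jR_j .
\]
Thus $R_j$ is the expansion of $P_j$ truncated after $N_j$ terms. If $a_j\ge1$, then $N_j\ge d$ and $R_j=P_j$.

Lemma~\ref{lem:notch} gives three estimates whose constants do not depend on $A$ or $A'$:
\begin{gather}
0\le\sum_jb_j\le C\theta_{a_0}\quad\text{on }I,\label{eq:in}\\
\prod_j(1+|b_j|)\le C\quad\text{on }\T,\label{eq:all}\\
|1+b_i|\le Ce^{-L_i}\quad\text{and}\quad e^{-L_i}\le C\Omega_{a_0}\qquad\text{where }a_i\le s<4a_i .\label{eq:out}
\end{gather}
The first follows from $\theta_{a_j}\le16^j\theta_{a_0}$ and $L_j\ge3j$. The second holds because $a_j/4<s<6a_j$ for at most three $j$. For the third, note that $(1+s/a_0)^2\le25\cdot16^i$ and $(1+\sqrt s)^{2C_1d}\le e^{4C_1m_i}$. Every point with $s\ge a_0$ lies in one of the layers in \eqref{eq:out}.

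By \eqref{eq:in} we can choose a constant multiple $q$ of $\beta_{a_0}$ such that $q\ge1$ outside $I$ and $q\ge2\sum_jb_j$ on $I$. Put $Q=\sum_{l<d}q(y_l)$.

\begin{lem}\label{lem:sieve}
We have $1\le g\le P\le e^{Q/2}$ on $I^{d-1}$, and $|g|\le C^d$ on $\T^{d-1}$. Moreover,
\[
\av{P^2e^Q}\le e^{C\rho_0}\V,\qquad\av{(g-P)^2e^Q}\le\tfrac1{40}\rho_0e^{-\rho_0}\V .
\]
\end{lem}
\begin{proof}
The first claim holds because $b_j\ge0$ on $I$. The second follows from $|R_j|\le\prod_l(1+|b_j(y_l)|)$ and \eqref{eq:all}. For $a_j\le1$ put $z_j=e^{1+m_j}$ and
\[
w_j'=e^q\prod_{i<j}(1+|b_i|)^2\prod_{i>j}(1+b_i)^2,\qquad w_j=(1+z_j|b_j|)^2w_j' .
\]
We check that $w_j$ satisfies the assumptions of Lemma~\ref{lem:gram} with $a=a_j$ and an absolute $M$. Note that $m_j\le\sqrt{\rho_j}$.
\begin{itemize}
\item On $I$, the bounds $z_j\le e^{L_j}$, \eqref{eq:in} and $\theta_{a_0}\le\theta_{a_j}$ give $w_j\le\exp(C\theta_{a_j})\le1+C\theta_{a_j}$.
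\item Where $0<s<4a_j$, we have $w_j\le Cz_j^2$ by \eqref{eq:all}, while $\Omega_{a_j}\ge e^{-C(1+\sqrt{\rho_j})}$.
\item Where $s\ge4a_j$, we apply \eqref{eq:out} with some $i>j$ and get $w_j\le Cz_j^2\Omega_{a_0}\le Cz_j^2\Omega_{a_j}$.
\end{itemize}
Hence $Z(w_j)\le e^{C\rho_j}\V$. The case $j=0$ gives the bound on $\av{P^2e^Q}$.

For the last bound, write
\[
g-P=\sum_{j:\,a_j<1}E_j,\qquad E_j=(R_j-P_j)\prod_{i<j}R_i\prod_{i>j}P_i .
\]
With $X_j=\prod_l(1+z_j|b_j(y_l)|)\ge1$, we have $|R_j-P_j|\le z_j^{-N_j}(X_j-1)$ and $(X_j-1)^2\le X_j^2-1$. Since $w_j'\ge\one_I$, it follows that
\[
\av{E_j^2e^Q}\le z_j^{-2N_j}\big(Z(w_j)-Z(w_j')\big)\le z_j^{-2N_j}\big(e^{C\rho_j}-1\big)\V .
\]
Now $m_j\ge\sqrt{\rho_j}\log2$, so $z_j^{2N_j}\ge e^{A'(\rho_j+j+1)}$. Also $e^{C\rho_j}-1\le C4^j\rho_0e^{C\rho_j}$. For $A'$ large, the triangle inequality in $L^2$ gives the claim.
\end{proof}

\begin{prop}\label{prop:sandwich}
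There is a constant $C_2\ge1$ with the following property. If $\rho_0\le1/C_2$ or $d\le\rho_0\le d^2$, then there are real polynomial class functions $f_\pm$ with
\[
f_-\le\one_{B^\circ}\le\one_B\le f_+,\qquad\int f_+\,d\mu\le e^{C_2\rho_0/2}\V,\qquad\int f_-\,d\mu\ge e^{-C_2\rho_0/2}\V .
\]
\end{prop}
\begin{proof}
\emph{Majorant.} Take $f_+=(g^2)^\sharp$, which is at least $\one_B$. Let $Y=\av{P^2e^Q\one_{I^{d-1}}}\ge\V$. Using $g^2\le P^2$ on the cube and $g^2\le2P^2+2(g-P)^2$ outside it, we get
\begin{equation}\label{eq:maj}
\av{g^2}\le\av{g^2e^Q}\le Y+2\big(\av{P^2e^Q}-Y\big)+\rho_0\V\le\big(2e^{C\rho_0}-1+\rho_0\big)\V\le e^{C'\rho_0}\V ,
\end{equation}
where $C'$ is absolute.

\emph{Minorant for small $\rho_0$.} Take $f_-=(g^2(1-Q))^\sharp$. On the cube $g^2(1-Q)\le1$, because $g^2\le e^Q$. Outside the cube $Q\ge1$. So $f_-\le\one_B$ when the spectrum is simple, and $f_-\le\one_{B^\circ}$ everywhere by continuity. Since $1-Q\ge2-e^Q$ and $\av{g^2}\ge\V$, the bound \eqref{eq:maj} gives $\int f_-\,d\mu\ge(2-e^{C'\rho_0})\V$. This suffices when $\rho_0$ is small.

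\emph{Minorant for $\rho_0\ge d$.} Call the given arc length $\ell^+$, and run the construction with $\ell=\ell^+/(1+4a_0)$. By Lemma~\ref{lem:vol}, $\V=\V(\ell)\ge e^{-4\rho_0}\V(\ell^+)$. Put
\[
\tilde q=2\kappa_{a_0,L_0}*\one_{\{s\ge3a_0/2\}},\qquad\tilde Q=\sum_{l<d}\tilde q(y_l).
\]
Then $0\le\tilde q\le2$. Also $\tilde q\ge1$ where $s\ge2a_0$, and $\tilde q\le2e^{-L_0}$ where $s\le a_0$. The set $\{s<2a_0\}$ is an open arc of length $\ell^+$ that contains $0$. Hence $(g^2(1-\tilde Q))^\sharp\le0$ outside the given open ball, and it is at most $dC^{2d}$ everywhere. We divide by this bound to obtain $f_-$.

Let $w=\prod_j(1+b_j)^2\ge\one_I$. By \eqref{eq:all} and \eqref{eq:out}, $w\le Ce^{-L_0}\Omega_{a_0}$ where $s\ge a_0$. So \eqref{eq:onept} and Lemma~\ref{lem:growth} give
\[
\frac{\av{P^2\tilde Q}}{\av{P^2}}\le2de^{-L_0}+2\int_{s\ge a_0}K_I\,w\le C\rho_0e^{-L_0}\le C\rho_0e^{-A\sqrt{\rho_0}/2}\le\frac1{16}
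\]
for $A$ large. Write $E=\av{(g-P)^2}$. Lemma~\ref{lem:sieve} and $\rho_0\ge d$ give $(1+4d)E\le\V/8$. Therefore
\[
\av{g^2(1-\tilde Q)}\ge\tfrac12\av{P^2}-E-2\av{P^2\tilde Q}-4dE\ge\V/4 .
\]
Thus $\int f_-\,d\mu\ge\V/(4dC^{2d})\ge e^{-C\rho_0}\V(\ell^+)$, again because $\rho_0\ge d$.
\end{proof}

\section{Bounds for $\delta$-approximate $t$-designs}\label{sec:upper}

The next lemma is proved in Appendix~\ref{app:deg}. We write $\chi_\lambda$ and $d_\lambda$ for the character and dimension of an irrep.

\begin{lem}\label{lem:deg}
The functions $f_\pm$ belong to $\mathcal H_t$ for $t\ge Ct_*(d,\epsilon,\rho_0)$. The characters that occur in either of them satisfy
\[
\sum d_\lambda^2\le\Big(\frac{C}{\epsilon\min(1,\rho_0)}\Big)^{d^2-1}.
\]
\end{lem}

\begin{thm}\label{th:upper}
There are absolute constants $C,c>0$ such that the following holds. Let $d\ge2$, $0<\epsilon<2$, $0<\eta\le d^2$ and $\eta_1=\min(1,\eta)$. Let $\nu$ be a $\delta$-approximate $t$-design in $\PU(d)$ with
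\[
t\ge C\,\frac{d^2}\epsilon\Big(\log\frac{ed^2}\eta+\frac1\eta\Big),\qquad\delta\le\eta_1\,(c\,\eta_1\epsilon)^{d^2-1}.
\]
Then every ball $\mathcal B$ of radius $\epsilon$, with any centre, satisfies
\[
e^{-\eta}\mu(\mathcal B)\le\nu(\mathcal B)\le e^\eta\mu(\mathcal B).
\]
\end{thm}
\begin{proof}
Translating $\nu$ does not change $\delta(\nu,t)$, so we may centre the ball at the identity. Take $\rho_0=\eta/C_2$ if $\eta\ge C_2d$, and $\rho_0=\eta_1/C_2$ otherwise. In both cases $t_*(d,\epsilon,\rho_0)\le Ct_*(d,\epsilon,\eta)$. In the second case this holds because both sides are of order $(d^2/\epsilon)(\log d+1/\eta_1)$.

Proposition~\ref{prop:sandwich} and Lemma~\ref{lem:deg} now give $f_\pm\in\mathcal H_t$ with $\int f_+\,d\mu\le e^{\eta/2}\V$ and $\int f_-\,d\mu\ge e^{-\eta/2}\V$. We have $\|f_+\|_1\le e^{\eta/2}\V$. Also $\|f_-\|_1\le2\V$, since $f_-\le\one_B$ and its integral is positive.

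Expand $f_\pm=\sum c_\lambda\chi_\lambda$. Then $|c_\lambda|\le d_\lambda\|f_\pm\|_1$, and $|\int\chi_\lambda\,d(\nu-\mu)|\le\delta d_\lambda$. Hence
\[
\Big|\int f_\pm\,d(\nu-\mu)\Big|\le2e^{\eta/2}\V\,\delta\Big(\frac C{\epsilon\eta_1}\Big)^{d^2-1}\le\frac{\eta_1}2e^{-\eta}\V
\]
for small $c$, because $\eta\le d^2$. The right-hand side is at most both $(e^{-\eta/2}-e^{-\eta})\V$ and $(e^\eta-e^{\eta/2})\V$. The claim follows from $\int f_-\,d\nu\le\nu(\mathcal B)\le\int f_+\,d\nu$.
\end{proof}

\section{Optimality of the degree}\label{sec:lower}

We treat the two terms of $t_*$ separately. A conjugation-invariant signed measure annihilates $\mathcal H_t$ as soon as it annihilates the real class functions in $\mathcal H_t$. For such a function $f$ we put $F(y)=f(y)|\Delta(y)|^2$. The frequencies of $F$ satisfy $\|k\|_1\le N:=2t+d^2$.

\subsection{The logarithmic term}

\begin{lem}\label{lem:crowd}
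There is $c_0>0$ with the following property. Let $a\le1/2$ and $\rho=d^2a\ge1$, and let $\mathcal E$ be the set of $y\in I^{d-1}$ with fewer than $c_0\sqrt\rho$ coordinates in $[(1-a)\ell,\ell]$. Then $\av{\one_{\mathcal E}}\le e^{1-\rho/8}\V$.
\end{lem}
\begin{proof}
Let $I'=[0,(1-a)\ell]$ and $w=\one_{I'}+e^{-\tau}\one_{I\setminus I'}$. Lemma~\ref{lem:growth} for $I'$ gives $\int_{I\setminus I'}K_{I'}\le C\rho e^{C\sqrt\rho}$. This is at most $e^\tau$ when $\tau$ is a large constant multiple of $\sqrt\rho$. By \eqref{eq:det} for $I'$ and Lemma~\ref{lem:vol},
\[
e^{-\tau c_0\sqrt\rho}\av{\one_{\mathcal E}}\le Z(w)\le e\,\V((1-a)\ell)\le e^{1-\rho/4}\V .
\]
Choose $c_0$ so that $\tau c_0\sqrt\rho=\rho/8$.
\end{proof}

The following version of the Schwarz lemma makes the costs of different scales add up. It is proved in Appendix~\ref{app:schwarz}.

\begin{lem}\label{lem:schwarz}
Let $\Phi$ be a finite linear combination of functions $e^{i\omega\cdot\zeta}$ on $\mathbb R^n$. Suppose that $\Phi$ vanishes to order at least $M_j\ge2$ on each hyperplane $\zeta_j=0$. Suppose also that for every frequency $\omega$ there is a $j$ with $|\omega_j|\le M_j/20$. Then
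\[
|\Phi(1,\dots,1)|\le\Big(\prod_j(1+Ce^{-M_j})-1\Big)\sup|\Phi| .
\]
\end{lem}

\begin{prop}\label{prop:log}
There is a constant $C_3$ with the following property. If $\eta\ge1$, $d^2/\eta\ge C_3$ and $t\le c(d^2/\epsilon)\log(d^2/\eta)$, then there are exact $t$-designs $\nu_\pm$ with $\nu_-(B)<e^{-\eta}\V$ and $\nu_+(B)>e^\eta\V$.
\end{prop}
\begin{proof}
Let $\rho_0=C_4(\eta+d^{3/2})$ with $C_4$ large. Put $\rho_j=4^j\rho_0$ and $a_j=\rho_j/d^2$, and let $j=0,\dots,n-1$ be the indices with $a_j\le1/2$. We have $d^2/\rho_0\ge(d^2/\eta)^{1/4}/(2C_4)$. So for $C_3$ large, $n$ exceeds any prescribed constant and $c\log(d^2/\eta)\le n\le C\log d$.

Call $y\in I^{d-1}$ \emph{crowded} if for every $j$ at least $c_0\sqrt{\rho_j}$ of its coordinates lie in $[(1-a_j)\ell,\ell]$. Let $\mathcal G\subset B$ be the corresponding set of unitaries with simple spectrum. By Lemma~\ref{lem:crowd},
\[
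\mu(B\setminus\mathcal G)\le Ce^{-\rho_0/8}\V .
\]

Fix a crowded $y$. We can choose, in order of increasing $j$, disjoint index sets $S_j$ of sizes $2^j\lfloor c_0\sqrt{\rho_0}/2\rfloor$ with $|y_l-\ell|\le a_j\ell$ for $l\in S_j$. Then $M_j:=|S_j|(|S_j|-1)\ge c_1\rho_j$ for an absolute $c_1>0$.

Let $\Phi(\zeta)$ be the value of $F$ after $y_l$ is replaced by $\ell+\zeta_j(y_l-\ell)$ for all $j$ and all $l\in S_j$. The factor $|\Delta|^2$ makes $\Phi$ vanish to order $M_j$ on $\zeta_j=0$. For each frequency $k$ of $F$, some $j$ has $\sum_{l\in S_j}|k_l|\le N/n$, and then $|\omega_j|\le a_j\ell N/n$. By the assumption on $t$, and since $n$ is large, $N\le c_1nd^2/(20\ell)$. So Lemma~\ref{lem:schwarz} applies and gives
\[
|F(y)|\le Ce^{-c_1\rho_0}\sup|F|\le Ce^{-c_1\rho_0}(2N+1)^{d-1}\,d!\,\|f\|_1 .
\]
The last step bounds each Fourier coefficient of $F$ by $\int|F|$.

Now integrate over the crowded $y$, which have measure at most $\ell^{d-1}$, and use $\ell(2N+1)\le Cd^3$. With $\gamma=e^{-c_1\rho_0/2}$ and $C_4$ large, we obtain
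\[
\int_{\mathcal G}|f|\,d\mu\le(Cd^3)^de^{-c_1\rho_0}\|f\|_1\le\frac\gamma2\|f\|_1,\qquad\text{hence}\qquad\int_{\mathcal G}|f|\,d\mu\le\gamma\int_{\mathcal G^c}|f|\,d\mu .
\]
By the Hahn--Banach theorem there is a real class function $\psi$, vanishing on $\mathcal G$ and with $|\psi|\le\gamma$, such that $\sigma=(\one_{\mathcal G}-\psi)\mu$ annihilates $\mathcal H_t$. Then $\nu_-=\mu-\sigma$ and $\nu_+=\mu+\sigma/\gamma$ are non-negative, so they are exact $t$-designs. They satisfy $\nu_-(B)\le2\mu(B\setminus\mathcal G)$ and $\nu_+(B)\ge\mu(\mathcal G)/\gamma$. Since $\rho_0\ge C_4\eta$, the claim follows.
\end{proof}

\subsection{The term $1/\eta$}

\begin{prop}\label{prop:sphere}
For $t\ge Cd^2/\epsilon$ there is an exact $t$-design $\nu$ with $\nu(B\setminus B^\circ)\ge c\,\dfrac{d^2}{\epsilon t}\,\V$.
\end{prop}
\begin{proof}
Write $y=(y',y_{d-1})$, and let $\phi(x)=(1+N\operatorname{dist}(x,\ell))^{-2}$ on $\T$. The measure $|\Delta(y',\ell)|^2dy'/(d-2)!$ on $I^{d-2}$ has total mass $2\pi\V'(\ell)$. After normalisation it is the ensemble associated with the subspace of $\mathcal P$ that vanishes at $e^{i\ell}$. By \eqref{eq:onept} for this subspace and Lemma~\ref{lem:growth}, the mean of $\sum_l\phi(y'_l)$ is at most $Cd^2/(\ell N)\le1/2$. So the set
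\[
\mathcal S=\Big\{y'\in I^{d-2}:\sum_l\phi(y_l')\le1\Big\}
\]
carries at least half of the mass. Let $\alpha$ be the conjugation-invariant measure on $B\setminus B^\circ$ given by
\[
\int f\,d\alpha=\frac1{(d-2)!}\int_{\mathcal S}F(y',\ell)\,dy' .
\]
Its mass is at least $\pi\V'(\ell)\ge cd^2\V/\ell$ by Lemma~\ref{lem:vol}.

The de la Vall\'ee Poussin kernel gives $|F(y',\ell)|\le CN\int|F(y',x)|\phi(x)\,dx$. Therefore
\[
\Big|\int f\,d\alpha\Big|\le CN\int|f|\,h\,d\mu,\qquad h(U)=\sum_{k\ne k'}\phi(x_{k'}-x_k)\,\one_{\mathcal S}\big((x_l-x_k)_{l\ne k,k'}\big).
\]
We claim that $h\le6$ when the spectrum is simple. If an index $k$ contributes, then $\sum_{l\ne k}\phi(x_l-x_k)\le2$, and at most one eigenphase lies outside $x_k+I$. Of any two eigenphases, at least one lies outside the arc that starts at the other, since $\ell<\pi$. So the number $r$ of contributing indices satisfies $\binom r2\le r$. Thus $r\le3$, which proves the claim.

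By the Hahn--Banach theorem there is a real class function $\psi$ with $|\psi|\le1$ such that $\alpha/(6CN)-\psi\mu$ annihilates $\mathcal H_t$. Take $\nu=\alpha/(6CN)+(1-\psi)\mu$, and note that $N\le3t$.
\end{proof}

\begin{thm}\label{th:lower}
There is an absolute constant $c>0$ such that the following holds. Let $d\ge2$, $0<\epsilon<2$, $0<\eta\le cd^2$ and
\[
t\le c\,\frac{d^2}\epsilon\Big(\log\frac{ed^2}\eta+\frac1\eta\Big).
\]
Then there are a finitely supported exact $t$-design $\nu$ and a ball $\mathcal B$ of radius $\epsilon$ such that $\nu(\mathcal B)/\mu(\mathcal B)\notin[e^{-\eta},e^\eta]$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:sphere} in degree $\lfloor c_2d^2/(\epsilon\eta)\rfloor$ with $c_2$ small. This is allowed when $\eta$ is at most a small constant $\eta_0<1$. It gives $\nu(B)-\nu(B^\circ)\ge3\eta\V>(e^\eta-e^{-\eta})\V$, so one of the two balls violates the bounds.

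A design is also a design of every lower degree. So this proves the theorem when $\eta\le\eta_0$ and $t_*\le Cd^2/(\epsilon\eta)$. That covers all $d^2\le C_3$, if $c$ is small. It also covers all $\eta\le\min(\eta_0,1/\log d)$.

In the remaining cases put $\eta'=\max(1,\eta)$. Then $d^2/\eta'\ge C_3$ and $t_*\le C(d^2/\epsilon)\log(d^2/\eta')$, so Proposition~\ref{prop:log} applies with $\eta'$.

Finally, by Richter's theorem \cite{Ric}, finitely many integrable functions have the same integrals under some finitely supported probability measure. We apply this to $\one_{\mathcal B}$ and a basis of $\mathcal H_t$.
\end{proof}

\section{Summary and future work}\label{sec:summary}

Up to absolute constants, a design reproduces the Haar measure of all $\epsilon$-balls within a factor $e^{\pm\eta}$ precisely from the degree $t_*(d,\epsilon,\eta)$ on. Nets appear at degree $d^2/\epsilon$. Each further multiple of $d^2/\epsilon$ shrinks the worst exponent $\eta$ by a constant factor, until the two measures agree up to a constant at degree $d^2\log(d)/\epsilon$. From then on the relative error is of order $d^2/(\epsilon t)$.

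Unlike those of Ref.~\cite{SRS}, our constants have not been computed, so the bounds are not yet suited to numerical work in small dimension. The condition on $\delta$ is optimal, up to the constant $c$, when $\eta$ is bounded below. We do not know its optimal form as $\eta\to0$. The leading constant in the threshold $d^2\log(d)/\epsilon$ also remains open.

\appendix

\section{Bounding polynomials and Gram determinants}\label{app:gram}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Rotate so that $I=[-\ell/2,\ell/2]$, and put $\sigma=\sin(\ell/4)\ge\ell/(2\pi)$. For $z=e^{iy}$, the roots of $\Phi^2-\sigma^{-1}(z-1)\Phi-z=0$ are
\[
ie^{iy/2}\big(v\pm\sqrt{v^2-1}\big),\qquad v=\sin(y/2)/\sigma .
\]
Their moduli coincide only when $v\in[-1,1]$, that is, on the arc, where both equal $1$. Off the arc, the larger root $\Phi(z)$ is therefore holomorphic and non-zero, and $\Phi(z)\sim z/\sigma$ at infinity. The maximum principle gives $|p(z)|\le|\Phi(z)|^d\max_I|p|$.

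For $y$ as in the statement, $|e^{iy/2}|\le1+Cs$ and $\operatorname{dist}(v,[-1,1])\le Cs$. The latter implies $|v\pm\sqrt{v^2-1}|\le1+C\sqrt s+Cs$. Hence
\[
|p(e^{iy})|\le(1+\sqrt s)^{Cd}\max_I|p| .
\]
Taking $s=d^{-2}$ and applying Cauchy's estimate bounds the $y$-derivative on $I$ by $Cd^2\ell^{-1}\max_I|p|$. So $|p|\ge\frac12\max_I|p|$ on a subinterval of $I$ of length $c\ell/d^2$. This gives $\max_I|p|^2\le Cd^2\ell^{-1}\int_I|p|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Let $A_{\rm in}$ and $A_{\rm out}$ be the operators in \eqref{eq:det} for the weights $M\theta_a\one_I$ and $w\one_{\T\setminus I}$. They are positive semidefinite, so
\[
\log\big(Z(w)/\V\big)\le\log\det(1+A_{\rm in}+A_{\rm out})\le\operatorname{tr}A_{\rm in}+\log\det(1+A_{\rm out}).
\]
Lemma~\ref{lem:growth} gives $\operatorname{tr}A_{\rm in}\le CMd^2\ell^{-1}\int_I\theta_a\le CM\rho$.

Suppose that $p\in\mathcal P$ has $\int_I|p|^2=1$ and vanishes to order $k$ at both ends of the arc. For $y\notin I$, apply the Schwarz lemma in the disc of radius $2s\ell\le2\pi$ about the nearer end. Since $1+\sqrt{2s}\le(1+\sqrt s)^2$, Lemma~\ref{lem:growth} yields
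\[
|p(e^{iy})|^2\le C4^{-k}d^2\ell^{-1}(1+\sqrt s)^{2C_1d}.
\]
Hence $\int_{\T\setminus I}|p|^2w\le4^{-k}X$, where $X=C\rho e^{M(1+\sqrt\rho)}$. The vanishing conditions define a subspace of codimension at most $2k$. So the $(2k+1)$th largest eigenvalue of $A_{\rm out}$ is at most $4^{-k}X$, and
\[
\log\det(1+A_{\rm out})\le2\sum_{k\ge0}\log(1+4^{-k}X)\le C\min\big(X,\log^2(2+X)\big)\le C_M\rho .
\]
The last step uses the first term of the minimum for $\rho\le1$ and the second for $\rho>1$.
\end{proof}

\section{The one-variable polynomials}\label{app:notch}

\begin{proof}[Proof of Lemma~\ref{lem:notch}]
Let $n=\lceil C/(a\ell)\rceil$ with $C$ large. Let $\kappa_{a,L}$ be the probability density proportional to
\[
\Big(\frac{\sin(ny/2)}{n\sin(y/2)}\Big)^{2L}.
\]
Its degree is less than $nL$. The ratio in brackets is at least $2/\pi$ for $|y|\le\pi/n$, and its modulus is at most $\pi/(n|y|)$ for $|y|\le\pi$. So the mass outside $[-h,h]$ is at most $\frac\pi2\big(\pi^2/(2nh)\big)^{2L-1}$. Taking $h=xa\ell$ gives (i).

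Since $\ell u$ is $1$-Lipschitz, the ratio $\theta_a(y-h)/\theta_a(y)$ lies between $(1+|h|/(a\ell))^{-2}$ and $(1+|h|/(a\ell))^2$. By (i), $\kappa_{a,2}*\theta_a$ is therefore comparable to $\theta_a$. A constant multiple of it serves as $\beta_a$.

Finally let $D=\{a/2\le s\le5a\}$ and
\[
b_{a,L}=e^{-L}\beta_a-\kappa_{a,L}*\one_D .
\]
A point of $I$ is at distance at least $(u+a/2)\ell$ from $D$, so $\kappa_{a,L}*\one_D\le e^{-L}\theta_a$ on $I$. A point with $s\le a/4$ or $s\ge6a$ is at distance at least $a\ell/4$ from $D$. A point with $a\le s\le4a$ is at distance at least $a\ell/2$ from $\T\setminus D$. Together with (i) and (ii), these facts give (iii) and (iv).
\end{proof}

\section{Bounding degrees and dimensions}\label{app:deg}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
The arc length used in the construction is always comparable to $\epsilon$. Put $D_j=CL_j/(a_j\ell)$. A frequency of $R_j$ has at most $N_j$ non-zero entries, each of size at most $D_j$. A frequency of $Q$ or $\tilde Q$ has at most one, of size at most $D_0$. So every frequency $k$ of $g^2$, $g^2(1-Q)$ or $g^2(1-\tilde Q)$ satisfies
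\[
\|k\|_1\le3\sum_jN_jD_j\le\frac C\ell\sum_j\frac{m_j^2+(j+1)^2}{a_j}\le\frac{Cd^2}\ell\Big(\log\frac e{a_0}+\frac1{\rho_0}\Big).
\]
Here we used that $\log^2(1+\sqrt{a_j})/a_j$ is at most $1$ and has a bounded sum over $a_j>1$. This proves the first claim.

For the second, let $\tau=\min(1,\rho_0)$ and $\Theta=d/(\ell\tau)\ge d/\pi$. The function $W(k)=\sum_l\log(1+|k_l|/\Theta)$ is subadditive. Hence the same frequencies satisfy
\[
W(k)\le3\sum_jN_j\log\Big(1+\frac{CL_j\tau}{a_jd}\Big).
\]
The $j$th term is at most
\[
\begin{cases}
Cd(j+1)^24^{-j}&\text{if }m_j<j+1,\\
Cd\sqrt{a_j}\,\log(1+C/\sqrt{a_j})&\text{if }m_j\ge j+1\text{ and }a_j\le1,\\
Cd\log^2(1+\sqrt{a_j})/a_j&\text{if }m_j\ge j+1\text{ and }a_j>1.
\end{cases}
\]
Each of these bounds sums to at most $Cd$, so $W(k)\le Cd$. The operation $\sharp$ appends the entry $-\sum_lk_l$ and permutes the entries, which at most doubles $W$.

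If $\chi_\lambda$ occurs in $f_\pm$, then by the Weyl character formula $h=\lambda+(d-1,\dots,1,0)$ is a frequency of $f_\pm$ times the Vandermonde determinant. So $h$ is the sum of a frequency of $f_\pm$ and a permutation of $(d-1,\dots,0)$, and $W(h)\le Cd$.

We have $|h_i-h_j|\le\Theta(1+|h_i|/\Theta)(1+|h_j|/\Theta)$ and $j!\ge(j/e)^j\ge d^je^{-2d}$ for $j<d$. The Weyl dimension formula then gives
\[
d_\lambda=\frac{\prod_{i<j}(h_i-h_j)}{\prod_{j<d}j!}\le e^{Cd^2}(\Theta/d)^{d(d-1)/2}.
\]
The vector $h$ is determined by its first $d-1$ entries. So the number of such $h$ is at most
\[
e^{2Cd}\Big(\sum_{n\in\mathbb Z}(1+|n|/\Theta)^{-2}\Big)^{d-1}\le e^{Cd^2}(\Theta/d)^{d-1}.
\]
Multiplying the two bounds gives $\sum d_\lambda^2\le(C\Theta/d)^{d^2-1}$, as required.
\end{proof}

\section{A Schwarz lemma in several variables}\label{app:schwarz}

\begin{proof}[Proof of Lemma~\ref{lem:schwarz}]
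For $M\ge2$ let $r_M(\omega)=e^{i\omega}-\sum_{k<M}(i\omega)^k/k!$. For $|\omega|\le M/10$, Taylor's theorem gives $|r_M|\le(e/10)^M$ and $|r_M'|\le10(e/10)^M$.

Let $\chi$ be the trapezoidal function that equals $1$ for $|\omega|\le M/20$ and $0$ for $|\omega|\ge M/10$. Define $k_M$ by $\int_{\mathbb R}k_M(\zeta)e^{i\omega\zeta}d\zeta=r_M(\omega)\chi(\omega)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|k_M\|_{L^1}\le C\big(\|r_M\chi\|_{L^2}+\|(r_M\chi)'\|_{L^2}\big)\le C\sqrt M(e/10)^M\le Ce^{-M}.
\]
The functional
\[
\Lambda_Mh=h(1)-\sum_{k<M}\frac{h^{(k)}(0)}{k!}-\int_{\mathbb R}k_Mh
\]
annihilates $e^{i\omega\zeta}$ for $|\omega|\le M/20$. By the assumption on the frequencies, $\Lambda_{M_1}\otimes\dots\otimes\Lambda_{M_n}$ annihilates $\Phi$.

Expand this tensor product. Every term that contains a derivative at some $\zeta_j=0$ vanishes on $\Phi$. What remains expresses $\Phi(1,\dots,1)$ as a signed sum over non-empty sets $S\subset\{1,\dots,n\}$. The term for $S$ integrates $\Phi$ against $\prod_{j\in S}k_{M_j}(\zeta_j)$, with the other variables equal to $1$. Its modulus is at most $\sup|\Phi|\prod_{j\in S}Ce^{-M_j}$, and summing over $S$ gives the claim.
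\end{proof}

\end{document}
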